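\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\as}{\ \text{a.s.}}
\DeclareMathOperator{\hull}{hull}

\title[Slowest growth of convex hulls]{The slowest growth of convex hulls of random walks:\\ iterated-logarithm laws to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60G50 (Primary), 60D05, 60F15, 60J65, 52A22 (Secondary)}
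\keywords{Random walk; convex hull; intrinsic volumes; Chung's law; small deviations; convex position; limit shape.}

\begin{document}

\begin{abstract}
We determine the almost-sure lower envelope of the intrinsic volumes of the convex hull of a random walk, with or without drift, in every dimension $d\ge2$. The leading constants are explicit. We also find the order of the first correction, whose relative size is $(\log\log n)^{-2/(d+1)}$ without drift and $(\log\log n)^{-4/(2d+1)}$ with drift. The correction comes from the entropy of convex shapes, and for the planar area we identify its constant in both cases. These laws follow from two-term small-deviation estimates for Brownian convex hulls. For example, the hull of planar Brownian motion at time $1$ has area at most $\eps$ with probability $\exp\{-\pi j_0^2/(2\eps)+(3\pi j_0^{2/3}+o(1))\eps^{-1/3}\}$, where $j_0$ is the first zero of the Bessel function $J_0$. For the hull of the graph of linear Brownian motion we also obtain a conditional limit shape.
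\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The convex hull of a random walk measures how much space the walk has spanned, and one would like to know both how fast and how slowly it can grow. Fast growth is governed by Strassen's theorem. It was studied for zero drift by L\'evy~\cite{levy} and Khoshnevisan~\cite{kh}, and for non-zero drift by Cygan, Sandri\'c, \v Sebek and Wade~\cite{cssw}. The constants solve isoperimetric problems for curves, and are explicit in only a few cases.

Much less is known about slow growth, of which Chung's law~\cite{chung} is the one-dimensional prototype. For zero drift the question goes back to L\'evy and Hammersley, and a partial answer is given in~\cite{kh}. For non-zero drift it is left open in~\cite{cssw}. Here we treat both cases, in all dimensions and beyond the leading order.

Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ in $\R^d$, $d\ge2$. Put $S_n:=Z_1+\dots+Z_n$, $\cH_n:=\hull\{0,S_1,\dots,S_n\}$ and $L_n:=\log\log n$. We write $V_k$ for the $k$th intrinsic volume, $|\cdot|$ for Lebesgue measure, and $\B^m$ (or $\B$) for the unit ball of $\R^m$. Our hypothesis is the following.

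\begin{description}
\item[(M)] $\Exp(\|Z\|^p)<\infty$ for some $p>2$. Set $\mu:=\Exp Z$. The projection of $Z$ onto $\mu^\perp$, a space of dimension $m$, has covariance matrix $\Sigma_\perp$ with $\det\Sigma_\perp=\sigma^{2m}>0$.
\end{description}

Thus $m=d$ if $\mu=0$, and $m=d-1$ otherwise. For a planar walk with identity covariance and $\mu\neq0$, it is shown in~\cite{cssw} that $\limsup|\cH_n|/(n^{3/2}L_n^{1/2})=\|\mu\|/\sqrt6$, a.s. Our results give the companion law
\[
\liminf_{n\to\infty}\frac{|\cH_n|}{n^{3/2}L_n^{-1/2}}=\frac{\pi\|\mu\|}{\sqrt2},\as,
\]
and show that the area falls below this envelope infinitely often, by a relative amount of exact order $L_n^{-4/5}$. If instead $\mu=0$, they give
\[
\liminf_{n\to\infty}L_n^{2/3}\Bigl(\frac{2L_n|\cH_n|}{\pi j_0^2\,n}-1\Bigr)=-3(2\pi^2)^{1/3},\as
\]

Here $j_\nu$ is the first positive zero of $J_\nu$, so that $\lambda_m:=\frac12j_{m/2-1}^2$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $\B^m$. For the general statement, set
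\begin{align*}
q&:=k, & \beta&:=\tfrac{d-1}{d+1}, & g_k(n)&:=V_q(\B^m)\,(\lambda_m\sigma^2n/L_n)^{q/2}, &&\text{if }\mu=0;\\
q&:=k-1, & \beta&:=\tfrac{2d-3}{2d+1}, & g_k(n)&:=\|\mu\|\,n\,V_q(\B^m)\,(\lambda_m\sigma^2n/L_n)^{q/2}, &&\text{if }\mu\ne0.
\end{align*}
We always take $1\le q\le m$. This omits only $V_1$ with drift, for which $V_1(\cH_n)/n\to\|\mu\|$, a.s.

\begin{theorem}\label{thm:lil}
Suppose that \textup{(M)} holds. If $k<d$, suppose also that $\Sigma_\perp=\sigma^2I$. There is a constant $\gamma\in(0,\infty)$, depending only on $d$, $k$ and whether $\mu=0$, such that
\[
\liminf_{n\to\infty}L_n^{1-\beta}\Bigl(\frac{V_k(\cH_n)}{g_k(n)}-1\Bigr)=-\gamma,\as
\]
In particular, $\liminf V_k(\cH_n)/g_k(n)=1$, a.s. If $d=k=2$, then $\gamma=3(2\pi^2)^{1/3}$ when $\mu=0$, and $\gamma=\frac12(2/\pi^2)^{1/5}c_\star$ when $\mu\ne0$, where
\begin{equation}\label{eq:cstar}
c_\star:=\min\Bigl\{\int_0^1\Bigl(\frac{2\pi}{\sqrt{U}}+\frac{(U'')^2}{6\pi^2}\Bigr)\ud t:\ U\in H_0^2(0,1),\ U\ge0\Bigr\}.
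\end{equation}
\end{theorem}

The proof rests on small deviations for a standard Brownian motion $B$ in $\R^m$. For compact convex $K\subset\R^m$, let $r_q(K):=(V_q(K)/V_q(\B^m))^{1/q}$. In the zero-drift case, define $R_T:=r_q(\hull B[0,T])$. In the case with drift, let $K_t\subset\R^m$ be the section at time $t$ of $\hull\{(s,B(Ts)):0\le s\le1\}$, and define
\[
R_T:=\Bigl(\int_0^1r_q(K_t)^q\ud t\Bigr)^{1/q}.
\]
In both cases put $p(T):=\Prob(R_T\le1)=\Prob(R_1\le T^{-1/2})$.

\begin{theorem}\label{thm:order}
In both cases there are constants $0<c<C<\infty$ such that, for all large $T$,
\[
cT^\beta\le\log p(T)+\lambda_mT\le CT^\beta .
\]
\end{theorem}

For the planar area, the second term has an exact constant.

\begin{theorem}\label{thm:planar}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B$ is planar Brownian motion, then, as $\eps\to0$,
\[
\log\Prob\bigl(|\hull B[0,1]|\le\eps\bigr)=-\frac{\pi j_0^2}{2\eps}+\bigl(3\pi j_0^{2/3}+o(1)\bigr)\eps^{-1/3}.
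\]
\item Let $H$ be the convex hull of the graph of linear Brownian motion on $[0,1]$. Then
\[
\log\Prob(|H|\le\eps)=-\frac{\pi^2}{2\eps^2}+\bigl(c_\star+o(1)\bigr)\eps^{-2/5}.
\]
Moreover, given $|H|\le\eps$, the vertical width $w(t)$ of $H$ satisfies
\[
\eps^{-4/5}\bigl(w/\eps-1\bigr)\to\psi_\star:=-U_\star''/(3\pi^2)\quad\text{in }L^2(0,1),\text{ in probability},
\]
where $U_\star$ is the unique minimizer in~\eqref{eq:cstar}.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The leading terms come from the Faber--Krahn inequality, as in the work of Donsker and Varadhan~\cite{dv} on the Wiener sausage. For zero drift they are the expected ones, and the main novelty is the second term. Shape theorems of the same kind are known for walks penalized by their range~\cite{bolt,bc} or its perimeter~\cite{bp}, and Goldman~\cite{goldman} studied planar Brownian hulls of small perimeter. We know of no earlier second-order result for convex hulls in this regime.
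\item Here is the heuristic for $\beta$. Confined to a ball, $B$ visits the boundary layer as if it were scattering about $T$ uniform points, and their hull has about $T^{(d-1)/(d+1)}$ vertices. With drift the optimal container is a cylinder, which is flat in the time direction. Bending it into a barrel by an amount $\delta$ costs $T\delta^2$ and gains entropy $T^{(d-1)/(d+1)}\delta^{1/(d+1)}$. These balance at $T^{(2d-3)/(2d+1)}$. A similar balance occurs in convex regression~\cite{gs}.
\item Theorem~\ref{thm:planar}(i) uses the results of Valtr~\cite{valtr} and B\'ar\'any~\cite{barany} on points in convex position. The variable $|H|$ in~(ii) is the scaling limit of the area for planar walks with drift~\cite{wx}. Both parts also describe the tails of the time needed to span unit area; the mean of that time is studied, for zero drift, in~\cite{cps}.
\item We assume slightly more than two moments, because the second term needs a rate in the invariance principle. We do not address the open $\limsup$ constants of~\cite{cssw}.
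\end{enumerate}
\end{remarks}

\begin{problem}
Identify $\gamma$ when $(d,k)\ne(2,2)$.
\end{problem}

The paper is arranged as follows. Section~\ref{sec:tools} collects estimates on confinement in convex sets, and Section~\ref{sec:order} proves Theorem~\ref{thm:order}. Sections~\ref{sec:zero} and~\ref{sec:drift} prove the two parts of Theorem~\ref{thm:planar}. Section~\ref{sec:lil} deduces Theorem~\ref{thm:lil}. Throughout, $T$ is large, and the positive constants $c,C$ may change from line to line.

\section{Confinement in convex sets}\label{sec:tools}

The functional $r_q$ is continuous, monotone, translation invariant and homogeneous of degree one. By the Brunn--Minkowski and Aleksandrov--Fenchel inequalities~\cite[Ch.~7]{schneider},
\[
r_q(K+K')\ge r_q(K)+r_q(K')\quad\text{and}\quad r_m\le r_q\le r_1,
\]
and $r_1(K)$ is the average of the support function of $K$ over the unit sphere. Let $\lambda(K)$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $K$. The Faber--Krahn inequality gives
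\begin{equation}\label{eq:fk}
\lambda(K)\ge\lambda_m\,r_q(K)^{-2}.
\end{equation}

In upper bounds we may assume that $B[0,T]\subset T^2\B$, since this fails with probability at most $e^{-T^2}$. We may also \emph{thicken} the hull, or each section $K_t$, by adding $T^{-2m-1}\B^m$. This increases $r_q^q$ by $O(T^{-3})$.

\begin{lemma}\label{lem:net}
Let $m\ge2$ and $T^{-1}\le\eta\le1$. There is a family of at most $T^C\exp(C\eta^{-(m-1)/2})$ pairs $(K^-,K^+)$ of convex bodies with the following properties. Each $K^+$ is the dilation of $K^-$ by $1+\eta$ about a point of $K^-$. Each convex body $K\subset2T^2\B$ that contains a ball of radius $T^{-2m-1}$ satisfies $K^-\subset K\subset K^+$ for some pair.
\end{lemma}

\begin{proof}
By John's theorem and rounding, one of a fixed list of $T^C$ affine maps takes $K$ to a body $K'$ with $\frac12\B\subset K'\subset2m\B$. By Bronshtein's theorem~\cite{bron}, this class of bodies has an $(\eta/6)$-net, in the Hausdorff metric, of size $\exp(C\eta^{-(m-1)/2})$. A member $K''$ of the net within $\eta/6$ of $K'$ satisfies $(1+\eta/3)^{-1}K''\subset K'\subset(1+\eta/3)K''$.
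\end{proof}

\begin{lemma}\label{lem:survive}
Let $T^{-1}\le a<b\le1$. Let $D_t\subset\R^m$, $a\le t\le b$, be convex sets whose graph is compact over each interval of some finite partition of $[a,b]$. Then
\[
\Prob\bigl(B(Tt)\in D_t\cap T^2\B\text{ for all }t\in[a,b]\bigr)\le T^C\exp\Bigl(-\lambda_mT\int_a^br_q(D_t)^{-2}\ud t\Bigr).
\]
\end{lemma}

\begin{proof}
Refine the partition, and on each interval replace $D_t$ by the convex hull of the union of the sections. The density of $B(Ta)$ has $L^2$ norm at most $1$, and the semigroup killed outside $D$ has $L^2$ norm $e^{-\lambda(D)s}$ at time $s$. Multiply these norms, use~\eqref{eq:fk}, and apply Cauchy--Schwarz on $T^2\B$ at the final time. Then let the mesh tend to $0$ and use Fatou's lemma.
\end{proof}

Now let $D$ be convex with $\frac12\B\subset D\subset2\B$, and let $\phi_D\ge0$ be its principal eigenfunction, normalized in $L^2$. These domains are uniformly Lipschitz. By intrinsic ultracontractivity~\cite[\S\S4.2, 4.6]{davies}, the killed heat kernel satisfies, uniformly in $D$, $x$, $y$ and $s\ge1$,
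\begin{equation}\label{eq:iu}
p^D_s(x,y)=e^{-\lambda(D)s}\phi_D(x)\phi_D(y)\bigl(1+O(e^{-cs})\bigr).
\end{equation}
Let $Y$ be the $\phi_D$-transform of the killed motion, that is, Brownian motion conditioned to stay in $D$. It is reversible with respect to $\phi_D^2\ud x$. We write $\Q$ for its stationary law and $\Q_0$ for its law started from $0$.

\begin{lemma}\label{lem:hit}
If $f:D\to[0,1]$ is Lipschitz and equals $1$ on a closed set $F$, then
\[
\Q(Y\text{ visits }F\text{ during }[0,\ell])\le2\int f\phi_D^2+\frac\ell2\int\|\nabla f\|^2\phi_D^2 .
\]
\end{lemma}

\begin{proof}
Let $g:=1-f$, and let $P_\ell$ be the semigroup of $Y$ killed on $F$, acting on $L^2(\phi_D^2\ud x)$. The probability of avoiding $F$ is at least $\langle g,P_\ell g\rangle$. By the spectral theorem and $e^{-x}\ge1-x$, this is at least $\int g^2\phi_D^2-\frac\ell2\int\|\nabla g\|^2\phi_D^2$.
\end{proof}

\section{The order of the second term}\label{sec:order}

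This section proves Theorem~\ref{thm:order}, except for the upper bound with drift when $d=2$. That bound is contained in Theorem~\ref{thm:planar}(ii).

\subsection{Upper bounds}

For zero drift, apply Lemma~\ref{lem:net} to the thickened hull, with $\eta=T^{-2/(d+1)}$. If $R_T\le1$, then $r_q(K^+)\le1+3\eta$. Lemma~\ref{lem:survive} gives $\log p(T)\le-\lambda_mT+CT\eta+C\eta^{-(d-1)/2}$, as required.

With drift, suppose $m\ge2$. Set $N:=\lceil T^{1/(2m+3)}\rceil$ and $\eta:=N^{-4}$. Define the grid $t_i:=\frac12(i/N)^5$ and $t_{2N-i}:=1-t_i$ for $0\le i\le N$. Let $K_t$ now denote the thickened sections. The function $r(t):=r_q(K_t)$ is concave. If $R_T\le1$, then $\int r\le1+\eta$, and hence $r\le2+2\eta$.

For $0<i<2N$, choose a pair $(K_i^-,K_i^+)$ for $K_{t_i}$ by Lemma~\ref{lem:net}. There are at most $\exp(CN\eta^{-(m-1)/2})\le\exp(CT^\beta)$ possible lists of pairs. We show that a list forces the whole path into a set of nearly optimal size.

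For $2\le i\le2N-2$ and $t\in[t_i,t_{i+1}]$, let $s:=(t_i-t_{i-1})/(t-t_{i-1})\in[\frac18,1]$. By convexity of the hull, $(1-s)K_{t_{i-1}}+sK_t\subset K_{t_i}$. Therefore
\[
K_t\subset D_t:=\{x:(1-s)K_{i-1}^-+sx\subset K_i^+\},
\]
and $D_t$ is a convex set determined by the list. The Brunn--Minkowski inequality gives $(1-s)r_q(K_{i-1}^-)+s\,r_q(D_t)\le r_q(K_i^+)$. It follows that $r_q(D_t)\le\hat r(t)+C\eta$, where $\hat r$ extends linearly the chord of $r$ over $[t_{i-1},t_i]$.

Let $\nu:=-r''$, a positive measure, and let $v(t):=(t(1-t))^{8/5}$. On $[t_i,t_{i+1}]$ we have $0\le\hat r-r\le(t_{i+1}-t_i)\,\nu[t_{i-1},t_{i+1}]$. Also $(t_{i+1}-t_i)^2\le CN^{-2}v$ on $[t_{i-1},t_{i+1}]$. Since $v\in H_0^2(0,1)$, integration by parts yields
\[
\int_{t_2}^{t_{2N-1}}(\hat r-r)\le\frac{C}{N^2}\int v\ud\nu=\frac{C}{N^2}\int v''(1-r)\le\frac{C}{N^2}\|r-1\|_2 .
\]
Now $x^{-2}\ge(2-x)_+^2$, and the latter function is Lipschitz on $[0,\infty)$. The omitted times have measure $O(\eta)$. Hence
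\[
\int_{t_2}^{t_{2N-1}}r_q(D_t)^{-2}\ud t\ge1+\|r-1\|_2^2-CN^{-2}\|r-1\|_2-C\eta\ge1-C\eta .
\]
This holds for every list that can arise when $R_T\le1$. Since $T\eta\le T^\beta$, Lemma~\ref{lem:survive} and a union bound complete the proof.

\subsection{Lower bounds}

Let $Y$ be Brownian motion conditioned to stay in $\B^m$, and let $u$ be a unit vector. Apply Lemma~\ref{lem:hit} with $f(x)=\min\{1,(u\cdot x-1+4\eta)_+/(2\eta)\}$. The support of $f$ has volume $O(\eta^{(m+1)/2})$, and $\phi_\B=O(\eta)$ there. Together with~\eqref{eq:iu}, this gives, for $s_0\ge1$,
\begin{equation}\label{eq:cap}
\Q_0\bigl(u\cdot Y(s)>1-2\eta\text{ for some }s\in[s_0,s_0+\ell]\bigr)\le C(1+\ell)\eta^{(m+1)/2}.
\end{equation}

Consider first the case with drift. For small $\eps>0$ and then small $c_\eps>0$, put
\[
\eta:=c_\eps T^{-4/(2m+3)},\qquad\delta:=\eps\sqrt\eta,\qquad a(t):=1+\delta\bigl(t(1-t)-\tfrac16\bigr).
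\]
We straighten this barrel by a change of variables, as in~\cite{novikov}. Let $\rho(s):=a(s/T)$ and $\tau(s):=\int_0^s\rho^{-2}$, so that $\tau(T)\le T(1+C\delta^2)$. The process $X(s):=\rho(s)B(\tau(s))$ is a diffusion with unit covariance and drift $bX$, where $b:=\rho'/\rho$. By Girsanov's theorem and It\^o's formula, Wiener measure has density
\[
\exp\Bigl(-\bigl[\tfrac12b\|X\|^2\bigr]_0^T+\tfrac12\int_0^T\bigl((b'+b^2)\|X\|^2+mb\bigr)\ud s\Bigr)
\]
with respect to the law of $X$. This density is bounded below when $\|X\|\le\rho$. As $\phi_\B$ is largest at $0$, every set $F$ of paths on $[0,T]$ satisfies
\begin{equation}\label{eq:tilt}
\Prob(B\in F)\ge c\,e^{-\lambda_mT(1+C\delta^2)}\,\Q_0\bigl(\rho\cdot(Y\circ\tau)\in F\bigr).
\end{equation}

Form the sections $K_t$ from the path $\rho\cdot(Y\circ\tau)$. Concavity of $a$ gives $K_t\subset a(t)\B$. Fix $u$ and $t\in[\frac14,\frac34]$. Suppose that $u\cdot Y(\tau(Tt'))\le1-2\eta$ whenever $|t'-t|\le\sqrt{\eta/\delta}$. Then the entire graph lies in the half-space
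\[
\{(t',x):u\cdot x\le a(t)+a'(t)(t'-t)-\eta\},
\]
because for the remaining $t'$ the function $a$ lies at least $\eta$ below its tangent. So the support function of $K_t$ at $u$ is at most $a(t)-\eta$. By~\eqref{eq:cap}, the supposition fails with probability at most $C(1+T\sqrt{\eta/\delta})\eta^{(m+1)/2}$, which is below $\frac12$ if $c_\eps$ is small.

Thus $\int_0^1(a(t)-r_1(K_t))\ud t$, which lies in $[0,2]$, has mean at least $\eta/4$. It exceeds $\eta/8$ with probability at least $\eta/16$. On that event
\[
R_T^q\le\int_0^1a(t)^{q-1}r_1(K_t)\ud t\le1+C\eps^2\eta-2^{-q-2}\eta .
\]
For small $\eps$ we get $R_T\le1-c_1\eta$, with $c_1>0$ independent of $\eps$. Put $T':=T(1-c_1\eta)^{-2}$. By scaling and~\eqref{eq:tilt},
\[
\log p(T')\ge-\lambda_mT(1+C\eps^2\eta)-C\log T\ge-\lambda_mT'+cT\eta .
\]
Since $T\eta=c_\eps T^\beta$, and $T'$ takes all large values, this is the required bound.

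For zero drift, take $a\equiv1$ and $\eta:=c_0T^{-2/(d+1)}$ with $c_0$ small. The probability that $\|Y\|$ exceeds $1-2\eta$ before time $1$ tends to $0$. So~\eqref{eq:cap}, with $\ell=T$, shows that $1-r_1(\hull Y[0,T])$ has mean at least $\eta$. The rest of the argument is unchanged. \qed

\section{The planar constant for zero drift}\label{sec:zero}

In this section $m=2$, and we write
\[
\theta:=\lambda_2/\pi,\qquad\delta:=T^{-2/3},\qquad N:=T\delta,\qquad\varsigma:=3\pi(2\theta)^{1/3}=3(\pi j_0)^{2/3}.
\]
By scaling, Theorem~\ref{thm:planar}(i) says that
\begin{equation}\label{eq:goal0}
\log\Prob(|\hull B[0,T]|\le\pi)=-\lambda_2T+(\varsigma+o(1))N .
\end{equation}
Divide $[0,T]$ into $n$ \emph{blocks} of a common length $\ell\sim\log^3T$, separated and flanked by \emph{gaps} of length $\log^2T$. Then $n\ell\sim T$. We show that each block acts like one random point.

\subsection{The outermost point of a block}

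Let $D=D_T$ be convex, with $(1-\eps_T)\B\subset D\subset(1+\eps_T)\B$, where $\sqrt\delta\le\eps_T\to0$. The \emph{depth} of a point $x$ is $y(x):=1-\|x\|_D$, where $\|\cdot\|_D$ is the gauge of $D$. Fix $M>0$, and consider the \emph{shell} $S:=\{0\le y\le M\delta\}$. Cut $S$ into equal sectors of angle $\alpha\sim\eps_T^{-1/4}\delta$. Cut each sector into \emph{cells} by dividing $[0,M\delta]$ into $J$ equal intervals of depth, where $J\to\infty$ sufficiently slowly. Let $\xi$ be a point of least depth on the path $Y[0,\ell]$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum_{\text{cells }E}\bigl|\Q(\xi\in E)-\theta\ell|E|\bigr|=o(\ell\delta)$. The probability that $Y[0,\ell]$ meets $S$ in more than one sector is also $o(\ell\delta)$.
\item If $P$ is convex and $(1-M\delta)D\subset P\subset D$, then every cell that meets $P$ lies in $(1+o(\delta))P$.
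\end{enumerate}
\end{lemma}

\begin{proof}
The gauge of a convex body within $O(\eps_T)$ of $\B$ has gradient $x/\|x\|+O(\sqrt{\eps_T})$. So on a cell $\|\cdot\|_P-\|\cdot\|_D$ varies by $O(\alpha\sqrt{\eps_T})=o(\delta)$, and $\|\cdot\|_D$ varies by $M\delta/J$. This proves~(ii).

For (i), we first claim that $\phi_D^2\le(2\theta+o(1))y^2$ as $y\to0$ and $T\to\infty$. Rellich's identity gives $\|\nabla\phi_\B\|^2=2\theta$ on the unit circle, and $\phi_D\to\phi_\B$ uniformly. Take coordinates in which a given boundary point of $D$ is the origin and $D\subset\{x_2\ge0\}$. Extend $\phi_D$ by zero. On the upper half-disc of radius $s$, it vanishes on the flat side, satisfies $-\Delta\phi_D\le Cs$, and is at most $(\sqrt{2\theta}+Cs)x_2+o(1)$. The maximum principle gives
\[
\phi_D(0,x_2)\le\bigl(\sqrt{2\theta}+Cs+o(1)/s\bigr)x_2\quad\text{for }x_2\le s/2 .
\]
Applying this at the boundary point nearest to $x$, with $s$ small, proves the claim.

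Let $y_0\le M\delta$ be a fixed positive multiple of $\delta$, and let $F$ be the part of one sector with depth at most $y_0$. For a large constant $A$, define
\[
h(y):=\min\bigl\{1,\,(y_0/y-1/A)_+/(1-1/A)\bigr\},\qquad\text{so that}\quad\int h'(y)^2y^2\ud y=\frac{y_0}{1-1/A}.
\]
Apply Lemma~\ref{lem:hit} to $h(y(x))$ times an angular cut-off that equals $1$ on the sector and decays linearly over an angle $y_0$ on each side. The two sides contribute $O_A(\ell y_0^2)=o(\ell\alpha y_0)$. Letting $A\to\infty$, we obtain, uniformly over sectors,
\begin{equation}\label{eq:one}
\Q(Y[0,\ell]\text{ meets }F)\le(\theta+o(1))\,\ell\alpha y_0 .
\end{equation}
On the other hand, $Y[0,\ell]\subset(1-y_0)D$ has probability at most $\exp\{\ell\lambda(D)-\ell\lambda((1-y_0)D)\}$. By scaling of the eigenvalue,
\begin{equation}\label{eq:all}
\Q(y(\xi)\le y_0)\ge(2\lambda_2+o(1))\,\ell y_0=(2\pi\theta+o(1))\,\ell y_0 .
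\end{equation}
The sum of the bounds~\eqref{eq:one} over all sectors agrees with~\eqref{eq:all} up to $o(\ell\delta)$. Hence visits to two sectors have probability $o(\ell\delta)$, and $\sum_F|\Q(\xi\in F)-\theta\ell\alpha y_0|=o(\ell\delta)$. Taking differences in $y_0$ proves (i) for each fixed $J$, and therefore for $J\to\infty$ slowly.
\end{proof}

\subsection{The upper bound}

Apply Lemma~\ref{lem:net}, with $\eta=M\delta/3$, to the thickened hull $H$. There are at most $\exp(CN/\sqrt M+o(N))$ pairs, with $C$ independent of $M$. We will let $M\to\infty$ last. So it suffices to bound, for each pair $(K^-,D)$, the probability of the event
\[
K^-\subset H\subset D,\qquad|H|\le\pi+o(\delta).
\]
If $\lambda(D)>\lambda_2$, Lemma~\ref{lem:survive} has the same proof with $\lambda(D)$ in place of its lower bound~\eqref{eq:fk}, and gives $T^Ce^{-\lambda_2T}$. Otherwise $\lambda(D)\le\lambda_2$ and $\pi\le|D|\le\pi+O(\delta)$. Such convex bodies have bounded diameter. By Blaschke selection and the equality case of the Faber--Krahn inequality, they converge uniformly, up to translation, to $\B$. After translating, Lemma~\ref{lem:cells} applies, and $(1-M\delta)D\subset K^-$.

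Apply~\eqref{eq:iu} in each gap. This bounds the law of the blocks, on the event that $B$ stays in $D$, by $Ce^{-\lambda(D)T}\Q^{\otimes n}$. Give each block with $\xi\in S$ a \emph{mark}, chosen uniformly in the cell of $\xi$. Delete marks at random so that their density $g$ is at most $\theta\ell$. By Lemma~\ref{lem:cells}(i), we can do this with $\int_S(\theta\ell-g)=o(\ell\delta)$.

On our event, Lemma~\ref{lem:cells}(ii) shows that the convex hull $P$ of the marks lies in $(1+o(\delta))H$. Hence $|S\setminus P|\ge|D|-\pi-o(\delta)$. Let $\pi_k$ be the probability that $k$ uniform points in a disc are in convex position. Summing over the blocks that supply the vertices of $P$, the probability of the last inequality is at most
\begin{multline*}
\sum_k\binom nk\bigl(\theta\ell\pi(1+\eps_T)^2\bigr)^k\pi_k\,\bigl(1-\theta\ell(|D|-\pi)+o(\ell\delta)\bigr)^{n-k}\\
\le e^{-\theta T(|D|-\pi)+o(N)}\sum_k\frac{((1+o(1))\pi\theta T)^k}{k!}\,\pi_k .
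\end{multline*}
B\'ar\'any's theorem~\cite{barany}, applied to the disc, states that $k^2\pi_k^{1/k}\to2\pi^2e^2$. By Stirling's formula, the last sum is $\exp\{(3+o(1))(2\pi^3\theta T)^{1/3}\}=e^{(\varsigma+o(1))N}$. Finally, \eqref{eq:fk} gives
\[
\lambda(D)+\theta(|D|-\pi)\ge\lambda_2\Bigl(\frac\pi{|D|}+\frac{|D|}\pi-1\Bigr)\ge\lambda_2 .
\]
This proves the upper bound in~\eqref{eq:goal0}.

\subsection{The lower bound}

We first construct many polygons close to the circle. Fix a large integer $k$, and divide the unit circle into $n_0:=\lfloor2\pi(\theta T/4)^{1/3}/k\rfloor$ equal arcs. The chord of an arc and the tangents at its ends bound a triangle of area $A_0$, where $2\theta TA_0\to k^3$. In each triangle choose $k$ points that are in convex position together with the ends of the chord. For uniform points this has probability $2^k/(k!\,(k+1)!)$; see~\cite{valtr,brsz}. The $\kappa:=kn_0$ chosen points are the vertices of a convex polygon. The Lebesgue measure $\omega$ of this family of unordered vertex sets satisfies
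\begin{equation}\label{eq:family}
(\theta T)^\kappa\omega=\Bigl(\frac{(2\theta TA_0)^k}{k!^2\,(k+1)!}\Bigr)^{n_0}\ge\exp\bigl\{\bigl(\varsigma-Ck^{-1}\log k\bigr)N\bigr\}.
\end{equation}

These polygons lie within $O(k^2\delta)$ of $\B$. Keep a fixed proportion of them, with areas in an interval of length $\delta/(2k)$, and dilate by a factor $1+O(\delta)$. We obtain a family that still satisfies~\eqref{eq:family}, a constant $M=M(k)$, and a centred disc $D$ of radius $1+O(\delta)$, such that every polygon $P$ of the family has
\[
D':=(1-M\delta)D\subset P\subset D,\qquad\pi-2\delta/k\le|P|\le\pi-\delta/k .
\]

Require $B$ to stay in $D'$ during the gaps and in $D$ during the blocks. By~\eqref{eq:iu} for $D'$, the law of the blocks on this event is at least $e^{-\lambda(D)T-o(N)}\Q^{\otimes n}$, with each block given the weight
\[
\prod_{s\in\{0,\ell\}}\min\bigl\{1,\phi_{D'}(Y(s))/\phi_D(Y(s))\bigr\}.
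\]
The weight has mean $1-O(\delta)$. Regard it as a probability of accepting the block. Call a block \emph{bad} if it is rejected or meets $S$ in more than one sector. This has probability $o(\ell\delta)$. Give marks, as before, to the other blocks with $\xi\in S$. All sectors are equivalent under rotation, and $J$ grows slowly, so Lemma~\ref{lem:cells}(i) shows that the marks have density $(1+o(1))\theta\ell$ uniformly on $S$.

Suppose that no block is bad, and that the hull $P$ of the marks belongs to our family. Each point of a block lies either in $D'$, or in the sector of $\xi$ at a depth no smaller than that of $\xi$. By Lemma~\ref{lem:cells}(ii), the whole path lies in $(1+o(\delta))P$, which has area at most $\pi$. The probability of this configuration of blocks is at least
\[
(n-\kappa)^\kappa\bigl((1-o(1))\theta\ell\bigr)^\kappa\,\omega\,\bigl(1-\theta\ell(|D|-\pi+2\delta/k)-o(\ell\delta)\bigr)^n .
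\]
Now use~\eqref{eq:family} and $\lambda(D)+\theta(|D|-\pi)=\lambda_2+O(\delta^2)$, and let $k\to\infty$. This completes the proof of~\eqref{eq:goal0}. \qed

\section{The planar constant for non-zero drift}\label{sec:drift}

\subsection{The variational problem}

Write $\Phi(U)$ for the integral in~\eqref{eq:cstar}.

\begin{lemma}\label{lem:dual}
There is a unique minimizer $U_\star$. The function $\psi_\star=-U_\star''/(3\pi^2)$ is concave and smooth on $(0,1)$, has integral $0$, and satisfies
\[
\Psi(\psi_\star)=c_\star,\qquad\text{where}\quad\Psi(\psi):=\int_0^1\Bigl(3\pi^{2/3}(-\psi'')^{1/3}-\frac{3\pi^2}2\psi^2\Bigr)\ud t .
\]
\end{lemma}

\begin{proof}
The functional $\Phi$ is strictly convex, coercive and lower semicontinuous, and it is finite at $(t(1-t))^{8/5}$. So $U_\star$ exists and is unique. Perturbation by a test function $\zeta\ge0$ gives $3\pi^3\int U_\star^{-3/2}\zeta\le\int U_\star''\zeta''<\infty$. At an interior zero $t_0$ we would have $U_\star\le C|t-t_0|^{3/2}$, contradicting this bound. Hence $U_\star>0$ on $(0,1)$, and the Euler--Lagrange equation reads $-\psi_\star''=\pi U_\star^{-3/2}$. Also $\int\psi_\star=0$, since $U_\star'$ vanishes at both ends. Varying the scale of $U_\star$ gives
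\[
I:=\pi\int U_\star^{-1/2}=\frac1{3\pi^2}\int(U_\star'')^2 .
\]
Therefore $c_\star=2I+I/2$ and $\Psi(\psi_\star)=3I-I/2$.
\end{proof}

\subsection{Reduction to concave chains}

Put $T:=\eps^{-2}$, and let $A_T$ be the area of the hull of the graph of $B$ on $[0,T]$. We must estimate $\Prob(A_T\le T)$. Shearing preserves the widths of the hull, so we may take $B$ to be a Brownian bridge. Then $A_T\le T$ implies that the range of $B$ is at most $2$.

Divide $[0,T]$ into $n:=\lfloor T^{9/10}\rfloor$ blocks of length $\ell:=T/n$. Let $(b_i)_{i=1}^n$ be the least concave majorant of the sequence of block maxima, and $(a_i)$ the greatest convex minorant of the block minima. Put $w_i:=b_i-a_i$ and $x_i:=w_i-1$. The number $b_i$ lies between the infimum and the supremum, over block $i$, of the concave majorant of $B$, and similarly for $a_i$. So, when the range is at most $2$, the width of the hull differs from the step function $(w_i)$ by at most $C_0\ell$ in $L^1(0,T)$, for an absolute constant $C_0$. In particular,
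\begin{equation}\label{eq:area}
\Bigl|A_T-T-\ell\sum_ix_i\Bigr|\le C_0\ell .
\end{equation}

The \emph{vertices} of the chain $(b_i)$ are the indices $1$ and $n$, and those $i$ at which the slope drop $\nu_i^+:=(2b_i-b_{i-1}-b_{i+1})/\ell$ is positive. Define vertices and drops $\nu^-_i$ for $(-a_i)$ in the same way. If the vertices of $(b_i)$ are $1=i_0<\dots<i_k=n$, an elementary tridiagonal determinant gives
\begin{equation}\label{eq:jac}
\prod_{j=0}^k\mathrm db_{i_j}=\frac{\prod_{j=1}^k\ell(i_j-i_{j-1})}{T-\ell}\ud b_1\ud b_n\prod_{j=1}^{k-1}\mathrm d\nu^+_{i_j}.
\end{equation}

Let $p_{a,b}(x,y)$ be the transition density over time $\ell$ of Brownian motion killed outside $(a,b)$. With $w=b-a$ and $\lambda(w):=\pi^2/(2w^2)$, it is
\[
p_{a,b}(x,y)=\frac2w\sum_{j\ge1}e^{-j^2\lambda(w)\ell}\sin\frac{j\pi(x-a)}w\,\sin\frac{j\pi(y-a)}w .
\]
Let $G_i$ be the kernel obtained from $p_{a,b}$, at $(a_i,b_i)$, by applying $\partial_b$ if $i$ is a vertex of the upper chain and $-\partial_a$ if it is a vertex of the lower chain. Let $e_i\in\{0,1,2\}$ be the number of derivatives. At a vertex, the block extremum equals the height of the chain; elsewhere it merely does not cross the chain. By the Markov property, the two vertex sets and their heights therefore have joint density
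\begin{equation}\label{eq:density}
\sqrt{2\pi T}\,(G_1G_2\cdots G_n)(0,0).
\end{equation}
The kernels $G_i$ are non-negative. Let $\phi_i$ be the normalized principal eigenfunction of $(a_i,b_i)$. Differentiating the series gives, uniformly for $w_i\le2$ and $x,y\in(a_i,b_i)$,
\begin{equation}\label{eq:kernel}
G_i(x,y)=\Bigl(\frac{\pi^2\ell}{w_i^3}\Bigr)^{e_i}e^{-\lambda(w_i)\ell}\Bigl(\phi_i(x)\phi_i(y)+O\Bigl(\frac1{\ell w_i}\Bigr)\Bigr).
\end{equation}
If $e_i=0$, the error is $O(e^{-c\ell})\phi_i(x)\phi_i(y)$, and the $L^2$ operator norm of $G_i$ is exactly $e^{-\lambda(w_i)\ell}$. Finally, note that
\[
\lambda(1+x)=\frac{\pi^2}2-\pi^2x+\Gamma(x),\qquad\Gamma(x):=\frac{\pi^2x^2(3+2x)}{2(1+x)^2}.
\]

\subsection{The upper bound}

Fix a small $\eta>0$, and put $\theta:=(1+\eta)\pi^2$. Take $U=U_0+\eta_0(t(1-t))^{8/5}$, where $0\le U_0\in C_c^\infty(0,1)$ and $\eta_0>0$. We can choose these so that $\Phi(U)\le c_\star+\eta$ and $\|U''-U_\star''\|_2\le\eta$: first fix $\eta_0$ small, and then shrink the support of $U_\star$ and mollify. Extend $U$ by zero, and set
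\[
v_i:=T^{8/5}U\Bigl(\frac{i-1}{n-1}\Bigr),\qquad y_i:=-\frac{v_{i+1}-2v_i+v_{i-1}}{3\pi^2\ell^2}\qquad(1\le i\le n).
\]
Then $\max|y_i|=O(\ell^{-2/5})$, and $T^{2/5}y_i$, viewed as a step function on $[0,1]$, tends to $-U''/(3\pi^2)$ in $L^2$. Summation by parts gives
\begin{equation}\label{eq:parts}
3\pi^2\ell\sum_ix_iy_i=\sum_{i=2}^{n-1}v_i(\nu_i^++\nu_i^-).
\end{equation}

A factor $e^{-\eta\ell\Gamma(x_i)}$ absorbs any fixed negative power of $w_i$, up to a factor $1+o(1)$. So~\eqref{eq:kernel} yields
\[
\|G_i\|_{L^2\to L^2}\le(\theta\ell)^{e_i}\exp\bigl\{-\ell\bigl(\tfrac{\pi^2}2-\pi^2x_i+(1-\eta)\Gamma(x_i)\bigr)\bigr\}.
\]
The same bound, times a constant, holds for the $L^2$ norms of $G_1(0,\cdot)$ and $G_n(\cdot,0)$. For $x\in(-1,1]$ and $|y|$ small in terms of $\eta$, we have
\[
(1-\eta)\Gamma(x)\ge3\pi^2xy-(1+C\eta)\tfrac{3\pi^2}2y^2+(x-y)^2 ,
\]
as one sees by treating $|x|\le\eta$ and $|x|>\eta$ separately. Combine these facts with~\eqref{eq:area} and~\eqref{eq:parts}. On $\{A_T\le T\}$, the density~\eqref{eq:density} is at most
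\begin{equation}\label{eq:bound}
\exp\Bigl\{-\frac{\pi^2T}2+T^{1/5}\Bigl(\int\frac{(U'')^2}{6\pi^2}+C\eta\Bigr)-\ell\sum_i(x_i-y_i)^2\Bigr\}\prod_{\pm}\prod_{\text{vertices }i}\theta\ell\,e^{-v_i\nu_i^\pm}.
\end{equation}

Drop the last term in the exponent. The two chains now decouple. Integrate each, using~\eqref{eq:jac}, over all positive slope drops and all end heights in $[0,2]$. With $z_i:=\ell\sqrt{\theta/v_i}$, each chain contributes at most $T^Cu_n$, where
\[
u_i:=\sum_{k\ge1}\ \sum_{1=i_0<\dots<i_k=i}\ \prod_{j=1}^k(i_j-i_{j-1})\prod_{j=1}^{k-1}z_{i_j}^2 .
\]
These sums satisfy $u_1=0$, $u_2=1$ and $u_{i+1}-2u_i+u_{i-1}=z_i^2u_i$. Put $z_n:=z_{n-1}$ and $E_i:=u_i-u_{i-1}+z_iu_i$. Then
\[
E_{i+1}\le(1+z_i+z_i^2)\max\{1,z_{i+1}/z_i\}\,E_i .
\]
The form of $U$ near the ends gives $\sum z_i^2=O(\ell^{2/5})$ and $\sum|\log(z_{i+1}/z_i)|=O(\log T)$. Therefore
\[
\log u_n\le\sum_iz_i+o(T^{1/5})=\Bigl(\sqrt\theta\int U^{-1/2}+o(1)\Bigr)T^{1/5}.
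\]
We conclude that $\log\Prob(A_T\le T)\le-\pi^2T/2+(c_\star+C\eta)T^{1/5}$.

If we restrict to $\ell\sum(x_i-y_i)^2\ge\zeta T^{1/5}$, then~\eqref{eq:bound} gains a factor $e^{-\zeta T^{1/5}}$. The mean square difference between the true width and $(w_i)$ is $O(\ell/T)=o(T^{-4/5})$. Since $\eta$ is arbitrary, the limit shape in Theorem~\ref{thm:planar}(ii) follows once we have the matching lower bound.

\subsection{The lower bound}

Replace $\psi_\star$ by its tangent lines near $0$ and $1$, and subtract the mean. This gives a Lipschitz concave $\psi$ with $\int\psi=0$ and with $\Psi(\psi)$ as close to $c_\star$ as we wish.

Fix a large integer $J$, and divide the blocks into $J$ consecutive groups of nearly equal size. Let $\kappa_j$ be the decrease of $\psi'$ over $[(j-1)/J,j/J]$, and put
\[
\bar\nu_j:=\tfrac12T^{-7/5}\kappa_j,\qquad k_j:=\bigl\lfloor\bigl(\pi^2\bar\nu_j(T/J)^2/4\bigr)^{1/3}\bigr\rfloor .
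\]
We consider pairs of chains with the following properties.
\begin{itemize}
\item Each chain has $k_j$ vertices inside group $j$, and their slope drops sum to a value in $[(1-1/J)\bar\nu_j,\bar\nu_j]$.
\item The heights $-a_1$, $-a_n$ and $b_n$ are within $1/T$ of the corresponding end values of $\frac12(1+T^{-2/5}\psi)$.
\item The height $b_1$ is such that $\ell\sum x_i\in[-2C_0\ell,-C_0\ell]$. Given the other variables, this allows an interval of length $2C_0\ell/T$.
\end{itemize}
By~\eqref{eq:area}, such chains have $A_T\le T$. Uniformly in $i$ we have $x_i=T^{-2/5}(\psi(i/n)+O(1/J))$, with a constant depending only on $\psi$. Thus
\[
\ell\sum_i\lambda(w_i)=\frac{\pi^2T}2+\Bigl(\frac{3\pi^2}2\int\psi^2+O(1/J)\Bigr)T^{1/5}.
\]

At vertices, restrict both arguments of $G_i$ to $\{\phi_i\ge\ell^{-1/4}\}$. There the error in~\eqref{eq:kernel} is a factor $1+o(1)$, and the restriction itself costs a factor $1-o(1)$. There are $O(T^{1/5})$ vertices. Also $\int\phi_i\phi_{i+1}\ge1-C|a_{i+1}-a_i|-C|b_{i+1}-b_i|$, and these errors have a bounded sum. So the density~\eqref{eq:density} is at least
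\[
\exp\Bigl\{-\ell\sum_i\lambda(w_i)-o(T^{1/5})\Bigr\}\prod_i(\pi^2\ell)^{e_i}.
\]

It remains to sum and integrate, using~\eqref{eq:jac}. Splitting the spacings that straddle two groups loses at most a factor $T^{CJ}$. For a group spanning $n_j\sim n/J$ steps, the sum over vertex positions of the product of the $k_j+1$ spacings is $\ell^{k_j+1}\binom{n_j+k_j}{2k_j+1}$. The allowed drops have volume at least $\bar\nu_j^{k_j}/(2\,k_j!)$. So a group with $\kappa_j>0$ contributes, for each chain, at least
\[
e^{-o(T^{1/5})}\,\frac{(\pi^2(T/J)^2\bar\nu_j)^{k_j}}{(2k_j)!\,k_j!}=e^{3k_j+o(T^{1/5})}.
\]
By Jensen's inequality,
\[
6\sum_jk_j=\Bigl(\frac{3\pi^{2/3}}J\sum_j(J\kappa_j)^{1/3}+o(1)\Bigr)T^{1/5}\ge\Bigl(3\pi^{2/3}\int(-\psi'')^{1/3}+o(1)\Bigr)T^{1/5}.
\]
Hence $\log\Prob(A_T\le T)\ge-\pi^2T/2+(\Psi(\psi)-O(1/J))T^{1/5}$. Letting $J\to\infty$ and $\Psi(\psi)\to c_\star$ completes the proof of Theorem~\ref{thm:planar}(ii). \qed

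\section{From small deviations to iterated-logarithm laws}\label{sec:lil}

We need two facts about intrinsic volumes.

\begin{lemma}\label{lem:perturb}
Let $H$, $H'$ and $F$ be compact convex subsets of $\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H\subset F$ and $H'\subset H+\eps F$ with $\eps\le1$, then $V_k(H')\le V_k(H)+C\eps V_k(F)$.
\item If $k\ge2$ and $H\subset\R\times\rho\B^{d-1}$ has sections $K_t$, then $0\le V_k(H)-\int V_{k-1}(K_t)\ud t\le C\rho^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $V_k(H+\eps F)$ in mixed volumes and use their monotonicity. For (ii), we may take $k<d$. Consider the mixed volume of $k$ copies of $H$ and $d-k$ copies of a body $E$. By Steiner's formula, a fixed multiple of it equals $V_k(H)$ when $E=\B^d$, and equals $\int V_{k-1}(K_t)\ud t$ when $E=E_0:=\{0\}\times\B^{d-1}$. Now $E_0\subset\B^d\subset E_0+[-e_1,e_1]$. Adding the segment to $E_0$ adds a constant times the $k$th intrinsic volume of the projection of $H$ along $e_1$, and this is $O(\rho^k)$.
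\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
If $k=d$, a volume-preserving linear map fixing $\mu$ reduces to the case $\Sigma_\perp=\sigma^2I$. By strong approximation~\cite{einmahl}, we can construct $B$ so that the projection of $S_{\lfloor t\rfloor}$ onto $\mu^\perp$ is $\sigma B(t)+O(t^{1/2-c})$, a.s. If $\mu\ne0$, the remaining coordinate is $\|\mu\|t+O(t^{2/3})$.

Put $\rho:=\sqrt n\log n$. Apply Lemma~\ref{lem:perturb} with $F=\rho\B^d$ if $\mu=0$, and with $F=[-Cn,Cn]\times\rho\B^{d-1}$ otherwise. We obtain, a.s.,
\[
\frac{V_k(\cH_n)}{g_k(n)}=\frac{R_n^q}{(\lambda_mn/L_n)^{q/2}}+O(n^{-c}).
\]
It therefore suffices to study $X_n:=L_n^{1-\beta}\bigl(R_n^q(\lambda_mn/L_n)^{-q/2}-1\bigr)$, where $n$ may be real. By the same lemma, deleting the path up to a fixed time does not change $\liminf X_n$. Kolmogorov's zero--one law shows that $\liminf X_n$ equals a constant $-\gamma$, a.s.

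Let $\underline c$ and $\overline c$ be the lower and upper limits of $T^{-\beta}(\log p(T)+\lambda_mT)$. They are positive and finite by Theorem~\ref{thm:order}. For fixed $x$, scaling gives
\[
\Prob(X_n\le-x)=p(T),\qquad\text{where}\quad\lambda_mT=L_n+(2x/q+o(1))L_n^\beta .
\]

Suppose first that $x>\frac q2\overline c\lambda_m^{-\beta}$, so that this probability is at most $\exp(-L_n-cL_n^\beta)$. It is summable along $n_i:=\exp(i/\log^2i)$, because $L_{n_i}=\log i+O(\log\log i)$. The quantity $R_n^q$ (for zero drift), or $nR_n^q$ (with drift), is non-decreasing in $n$. Also $n_{i+1}/n_i=1+O(L_{n_i}^{-2})$. The Borel--Cantelli lemma therefore gives $\gamma\le x$.

Suppose next that $x<\frac q2\underline c\lambda_m^{-\beta}$, so that the probability is at least $\exp(-L_n+cL_n^\beta)$. Take $n_i:=\exp(i\log^2i)$, and let $X_i'$ be the variable $X_{n_i-n_{i-1}}$ formed from the increments of $B$ on $[n_{i-1},n_i]$. The $X_i'$ are independent and $\sum_i\Prob(X_i'\le-x)=\infty$, so $X_i'\le-x$ infinitely often, a.s. Since $n_{i-1}/n_i\le\exp(-\log^2i)$, Lemma~\ref{lem:perturb} shows that
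\[
|X_{n_i}-X_i'|\le i^C\exp(-\tfrac12\log^2i)\to0,\as
\]
Thus $\gamma\ge x$, and we have proved that
\[
\tfrac q2\,\underline c\,\lambda_m^{-\beta}\le\gamma\le\tfrac q2\,\overline c\,\lambda_m^{-\beta}.
\]

When $d=k=2$, Theorem~\ref{thm:planar} gives $\underline c=\overline c$. For zero drift the common value is $3(\pi j_0)^{2/3}$, with $q=2$ and $\lambda_2=j_0^2/2$. With drift it is $4^{-1/5}c_\star$, with $q=1$ and $\lambda_1=\pi^2/8$. These give the stated values of $\gamma$.
\end{proof}

\end{document}
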